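\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title[A short proof of invertibility for random band matrices]{Invertibility for random band matrices with discrete entries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han proved that an $n\times n$ integer matrix with independent entries, carrying random signs on a band of width $d\geq n^\alpha$, is singular with probability at most $\exp(-\Omega(n^{\alpha/2}))$ when $\alpha>\frac23$. We give a short, self-contained proof of the stronger bound $ne^{-d/240}$, valid for every bandwidth. The proof uses no finite fields, no Fourier analysis and no Littlewood--Offord theorem. We show that the singularity probability can only increase when each row is replaced by a vector that is sparse with probability $\frac9{10}$ and Gaussian with probability $\frac1{10}$. A dimension count then handles the new matrix.

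A separate short argument recovers Han's theorem for symmetric band matrices, for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the probability that a random band matrix with discrete entries is singular. For an $n\times n$ matrix filled with independent uniform signs, Koml\'os \cite{Kom} showed that this probability tends to zero. Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that it is exponentially small. After several improvements, including \cite{TV,BVW}, Tikhomirov \cite{Tik} found the rate $(\frac12+o(1))^n$.

Results for sublinear bandwidth are more recent. Block band matrices were treated by Jain, Jana, Luh and O'Rourke \cite{JJLO}, and later by Han \cite{Han26} for every bandwidth $d\gg\log n$. For general band matrices, Han \cite[Theorem 1.1]{Han} proved the bound $\exp(-Cn^{\alpha/2})$ when the entries are integers and $n^\alpha\leq d\leq n^{1-\beta}$, with $\alpha>\frac23$ and $\beta>0$. That proof reduces modulo a large prime, applies the inverse Littlewood--Offord theorem of \cite{CJMS22} to each piece of a kernel vector, and goes through the ways in which the pieces can differ.

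Our purpose is to give an elementary proof of Han's theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $1\leq d\leq n$ be integers. Let $U$ be the $n\times n$ matrix whose entries $u_{ij}$ are independent and uniform on $\{-1,1\}$ for $|i-j|\leq d$, and zero otherwise. Let $A=U+M$, where $M$ is any real random matrix independent of $U$. Then
\[
\PP(A\text{ is singular})\leq ne^{-d/240}.
\]
\end{theorem}

The matrix in \cite[Theorem 1.1]{Han} has independent entries, and each entry in the band is a uniform sign plus an independent integer. It therefore has the law of some $U+M$. If $d\geq n^\alpha$ with $\alpha>\frac23$, our bound is below $\exp(-n^{\alpha/2})$ once $n$ exceeds an absolute constant. Smaller $n$ only affect the constant $C$: the determinant is a nonzero multi-affine polynomial in the diagonal signs, so it is nonzero with probability at least $2^{-n}$. Thus Theorem \ref{main} contains Han's theorem.

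\begin{remark}
For every $\alpha>0$, Theorem \ref{main} gives the bound $\exp(-\Omega(n^\alpha))$ proposed in \cite[Remark 1.7]{Han}. The order of the exponent is optimal. Indeed, if $M$ equals $1$ on the band and $0$ elsewhere, then the rows of $A$ vanish independently, each with probability at least $2^{-2d-1}$.
\end{remark}

The idea of the proof is as follows. A sign vector lies in an affine hyperplane with at most $\frac9{10}$ times the probability that a certain sparse, or \emph{lazy}, vector lies in the parallel hyperplane through the origin. A Gaussian vector lies in that hyperplane with probability zero. Hence a vector that is lazy with probability $\frac9{10}$, and Gaussian otherwise, is at least as likely as the original row to make the determinant vanish. We replace every row by such a vector. This erases $M$, and it makes about a tenth of the rows Gaussian. Exposing those rows last removes the usual difficulty of the singularity problem, which lies in the final few rows.

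\begin{remark}[Relation to earlier proofs]
The shortest route to Theorem \ref{main} that we can assemble from the literature, with unspecified constants, takes Schur complements as in Section \ref{schur} and then quotes an exponential bound for dense sign matrices with an arbitrary shift. All the difficulty is then in the quoted bound. Bourgain, Vu and Wood \cite[Theorem 1.4]{BVW} state it as a consequence of the method of \cite{KKS,TV}, which combines Fourier analysis with a classification of hyperplanes and a basis exchange. Hunter, Kwan and Sauermann \cite[Theorem 1.2]{HKS} prove it by another argument, designed for the permanent, which relies on Kesten's concentration inequality \cite{Kes}. Section \ref{independent} needs none of these ingredients, and for $d=n$ it is a complete proof of the Kahn--Koml\'os--Szemer\'edi theorem.

Several of our ideas are borrowed. Comparison with a lazy walk goes back to Hal\'asz \cite{Hal} and to \cite{KKS,TV}. The closest work is \cite[Section 3]{HKS}, where such a comparison is obtained from a concentration inequality for sums and a duplication inequality. Lemma \ref{lazy} has the same plan, with the elementary Lemma \ref{three} in place of Kesten's inequality. Exchanging one row at a time is Lindeberg's method, and Nguyen and Vu \cite{NV} exchange the last rows for Gaussian ones in their study of the determinant. What we have not seen elsewhere is the lazy--Gaussian mixture, which makes the exchange free of error terms, and the sign identity that proves Lemma \ref{three}.
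\end{remark}

\subsection{Symmetric band matrices}

Han also proves a symmetric version \cite[Theorem 1.8]{Han}, with the bound $\exp(-Cn^{\alpha/2})$ for $\alpha>\frac23$. It follows in the same way from the next statement, in which the band need not wrap around.

\begin{theorem}\label{symmetric}
Let $1\leq d\leq n$ be integers. Let $U$ be the symmetric $n\times n$ matrix whose entries $u_{ij}$ are independent uniform signs for $0\leq j-i\leq d$, and zero for $j-i>d$. Let $S=U+M$, where $M$ is any symmetric integer random matrix independent of $U$. Then, for absolute constants $C,c>0$,
\[
\PP(S\text{ is singular})\leq Cne^{-c\sqrt d}.
\]
\end{theorem}

One can replace $\sqrt d$ by $d$ by running Section \ref{schur} over $\R$ and quoting the recent theorem of Liang, Yu and Yu \cite[Theorem 1.1]{LYY}, whose proof is considerably longer. We give a direct proof of Theorem \ref{symmetric} in Section \ref{symsection}. That section plays no part in the proof of Theorem \ref{main}.

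\section{The proof for independent entries}\label{independent}

We compare sign vectors with lazy vectors in Section \ref{comparison} and prove Theorem \ref{main} in Section \ref{argument}.

\subsection{Comparison with a lazy random walk}\label{comparison}

For a real random variable $T$ with finitely many values, write $\rho(T)=\max_t\PP(T=t)$. For $0<\mu\leq\frac12$, call a random vector \emph{$\mu$-lazy} if its coordinates are independent and take the values $-2,0,2$ with probabilities $\frac\mu2,1-\mu,\frac\mu2$. We will use an observation of Odlyzko \cite{Odl}.

\begin{fact}\label{odlyzko}
A $\mu$-lazy vector with $m$ coordinates lies in a given subspace $V$ with probability at most $(1-\mu)^{m-\dim V}$.
\end{fact}

\begin{proof}
On $V$, some $\dim V$ coordinates determine all the others. Condition on these. Each remaining coordinate takes its required value with probability at most $1-\mu$, independently.
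\end{proof}

The next lemma is the source of the constant gain.

\begin{lemma}\label{three}
Let $T_1,T_2,T_3$ be independent real random variables with finitely many values, each symmetric about $0$, and put $\rho_i=\rho(T_i)$. Then
\[
4\rho(T_1+T_2+T_3)\leq\rho_1+\rho_2+\rho_3+\rho_1\rho_2\rho_3.
\]
\end{lemma}

\begin{proof}
Let $E$ be the event $T_1+T_2+T_3=t$, where by symmetry we may take $t\geq0$. Let $\sigma_i\in\{-1,0,1\}$ be the sign of $T_i-t/3$. By symmetry again, $\EE\sigma_i\leq0$.

On $E$, either all three signs are zero, or both $1$ and $-1$ occur among them. In the second case $\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3=-1$. Hence
\[
4\cdot\mathbf 1_E=\sum_{i<j}(1-\sigma_i\sigma_j)\mathbf 1_E+\mathbf 1_{\{T_1=T_2=T_3=t/3\}}.
\]
The last term has expectation at most $\rho_1\rho_2\rho_3$. Given $T_1$ and $T_2$, the event $E$ has probability at most $\rho_3$, so
\[
\EE\big[(1-\sigma_1\sigma_2)\mathbf 1_E\big]\leq\rho_3(1-\EE\sigma_1\,\EE\sigma_2)\leq\rho_3.
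\]
The other two pairs contribute at most $\rho_1$ and $\rho_2$ in the same way.
\end{proof}

\begin{lemma}\label{lazy}
Let $\xi$ be uniform on $\{-1,1\}^m$ and let $Y\in\R^m$ be $\frac1{12}$-lazy. For every nonzero $v\in\R^m$,
\[
\rho(\xi\cdot v)\leq\tfrac9{10}\,\PP(Y\cdot v=0).
\]
\end{lemma}

\begin{proof}
Fix a coloring of the $m$ coordinates with six colors, and let $W_k$ be the sum of $\xi_jv_j$ over the coordinates $j$ of color $k$. Apply Lemma \ref{three} to
\[
T_1=W_1+W_2,\qquad T_2=W_3+W_4,\qquad T_3=W_5+W_6.
\]
Since $v\neq0$, some $\rho_i$ is at most $\frac12$, say $\rho_1$. Then $\rho_2$ and $\rho_3$ are each at least $2\rho_1\rho_2\rho_3$, so $\rho_1+\rho_2+\rho_3\geq5\rho_1\rho_2\rho_3$. The lemma therefore gives $\rho(\xi\cdot v)\leq\frac3{10}(\rho_1+\rho_2+\rho_3)$.

Define $W_k'$ in the same way from an independent copy $\xi'$ of $\xi$. By $ab\leq\frac12(a^2+b^2)$,
\[
\PP(T_1=t)=\sum_x\PP(W_1=x)\PP(W_2=t-x)\leq\tfrac12\PP(W_1=W_1')+\tfrac12\PP(W_2=W_2'),
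\]
and likewise for $T_2$ and $T_3$. Thus
\[
\rho(\xi\cdot v)\leq\frac3{20}\sum_{k=1}^6\PP(W_k-W_k'=0).
\]
Now average over a uniformly random coloring. Each coordinate $j$ independently has color $k$ and satisfies $\xi_j\neq\xi_j'$ with probability $\frac1{12}$. So each $W_k-W_k'$ has the law of $Y\cdot v$, and the right side averages to $\frac9{10}\PP(Y\cdot v=0)$.
\end{proof}

\subsection{Row replacement and the proof of Theorem \ref{main}}\label{argument}

Partition $\{1,\dots,n\}$ into intervals with lengths in $[d/2,d]$, by repeatedly halving any interval longer than $d$ as evenly as possible. For each interval $I$, the diagonal block $I\times I$ lies inside the band. We regard $\R^I$ as a coordinate subspace of $\R^n$.

\begin{proof}[Proof of Theorem \ref{main}]
Condition on $M$ and on the signs outside the diagonal blocks. The rows of $A$ are then independent. Row $i\in I$ equals $\xi_i+a_i$, where $\xi_i$ is uniform on $\{-1,1\}^I$ and $a_i\in\R^n$ is fixed.

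\smallskip
\textbf{Step 1: Replacing the rows.} Take new independent rows $Z_1,\dots,Z_n$ as follows. For $i\in I$, the row $Z_i$ is a $\frac1{12}$-lazy vector in $\R^I$ with probability $\frac9{10}$, and a standard Gaussian vector in $\R^I$ otherwise. Then
\begin{equation}\label{domination}
\PP\big((\xi_i+a_i)\cdot v=0\big)\leq\PP(Z_i\cdot v=0)\qquad\text{for every }v\in\R^n.
\end{equation}
Indeed, if $v$ vanishes on $I$ then the right side is $1$, and otherwise \eqref{domination} follows from Lemma \ref{lazy}.

When all rows but the $i$th are fixed, the determinant is the inner product of row $i$ with a fixed vector of cofactors. By \eqref{domination}, replacing row $i$ by $Z_i$ cannot decrease the probability that the determinant vanishes. Doing this for $i=1,\dots,n$ in turn gives
\[
\PP(\det A=0)\leq\PP(\det Z=0),
\]
where $Z$ is the matrix with rows $Z_i$. This matrix is block diagonal.

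\smallskip
\textbf{Step 2: Counting dimensions.} Consider a block of $Z$ of size $m$. Condition on which of its rows are Gaussian, let $G$ be their number, and expose the lazy rows first. The rows preceding a lazy row span a subspace of codimension at least $G$. By Fact \ref{odlyzko}, the lazy row falls in this span with probability at most $(\frac{11}{12})^G$. A Gaussian row almost surely avoids the span of the preceding rows, which is a proper subspace. Since $G$ is binomial with parameters $m$ and $\frac1{10}$, the block is singular with probability at most
\[
m\,\EE\Big(\frac{11}{12}\Big)^G=m\Big(1-\frac1{120}\Big)^m\leq me^{-d/240}.
\]
The block sizes add up to $n$, so a union bound finishes the proof.
\end{proof}

\section{The proof for symmetric band matrices}\label{symsection}

The rows of a symmetric matrix cannot be replaced one at a time. Instead we estimate the expected size of the kernel modulo a prime by Fourier inversion, as Ferber does in \cite{Fer}. As in \cite{CJMS25,LYY}, we pass to an off-diagonal block with independent lazy entries. The mixture of Section \ref{argument} applies to that block, with uniform vectors in the role of Gaussian ones.

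Throughout, $p$ is an odd prime and all implied constants are absolute.

\subsection{Counting kernel vectors of one block}

\begin{theorem}\label{kernel}
There is an absolute constant $c_0>0$ with the following property. Let $U$ be a symmetric $m\times m$ matrix with independent uniform signs on and above the diagonal, let $p\leq e^{c_0\sqrt m}$, and fix $M\in\F_p^{m\times m}$. Then $\EE|\ker(U+M)|=O(1)$ over $\F_p$. In particular, $U+M$ is singular over $\F_p$ with probability $O(1/p)$.
\end{theorem}

For $x\in\F_p$, write $e_p(x)=e^{2\pi ix/p}$ and $s(x)=\sin^2(2\pi x/p)$. A $\mu$-lazy vector $X$ satisfies $\EE e_p(X\cdot w)=\prod_j(1-2\mu s(w_j))$, and Fact \ref{odlyzko} holds over $\F_p$ with the same proof. Put $k=\lceil m/2\rceil$ and $l=m-k$, and from now on let $X\in\F_p^l$ be $\frac14$-lazy.

Since $\F_p$ has no order, we replace Lemma \ref{lazy} by a form of Hal\'asz's level set argument \cite{Hal}. It uses the Cauchy--Davenport inequality: $|B+B|\geq\min(p,2|B|-1)$ for nonempty $B\subset\F_p$.

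\begin{lemma}\label{modp}
Let $Z\in\F_p^l$ be $\frac1{20}$-lazy with probability $\gamma=\frac12(1+e^{-3/64})$, and uniform otherwise. Then $\PP(X\in V)\leq\PP(Z\in V)$ for every subspace $V$.
\end{lemma}

\begin{proof}
The probability $\PP(X\in V)$ is the average of $\EE e_p(X\cdot w)$ over $w\in V^\perp$, and similarly for $Z$. So it suffices to compare the two sums over each punctured line $\{\theta v:\theta\neq0\}$ with $v\neq0$. Put $\psi(\theta)=\sum_js(\theta v_j)$ and list its $p$ values as $\psi(0)=\psi_0\leq\psi_1\leq\dots\leq\psi_{2h}$, where $p=2h+1$. For $0\leq s\leq1$ we have $1-s/2\leq e^{-s/2}$ and $1-s/10\geq e^{-s/8}$. It is therefore enough to show that
\[
\sum_{i=1}^{2h}e^{-\psi_i/2}\leq\gamma\Sigma,\qquad\text{where }\Sigma=\sum_{i=1}^{2h}e^{-\psi_i/8}.
\]
The function $\sqrt\psi$ is subadditive, because $|\sin|$ is. Applying Cauchy--Davenport to the $i+1$ points where $\psi$ is smallest gives $\psi_{2i-1}\leq\psi_{2i}\leq4\psi_i$ for $1\leq i\leq h$. Hence the terms with $i\leq h$ sum to at most $\Sigma/2$. The mean of $\psi$ is at least $\frac12$, so $\psi_h\geq\psi_{2h}/4\geq\frac18$. Hence the terms with $i>h$ sum to at most $e^{-3/64}\sum_{i>h}e^{-\psi_i/8}\leq e^{-3/64}\Sigma/2$.
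\end{proof}

\begin{lemma}\label{tuples}
For $r\in\{1,2\}$, let $N_r=\sum\PP(X\cdot b_1=\dots=X\cdot b_r=0)^k$, where the sum is over linearly independent $r$-tuples $(b_1,\dots,b_r)$ in $\F_p^l$. If $c_0$ is small enough and $p\leq e^{c_0\sqrt m}$, then $N_r=O(p^{r(l-k)})$.
\end{lemma}

\begin{proof}
By Lemma \ref{modp}, $N_r$ is at most the expected number of linearly independent $r$-tuples orthogonal to $k$ independent copies of $Z$. Let $G$ be the number of uniform copies. Let $D$ be the number of lazy copies that lie in the span of the earlier lazy copies. Exactly $p^{l-k+G+D}$ vectors are orthogonal to the lazy copies. A linearly independent $r$-tuple is orthogonal to the uniform copies with probability $p^{-rG}$. Therefore $N_r\leq p^{r(l-k)}\EE p^{2D}$.

By Fact \ref{odlyzko}, the $j$th lazy copy contributes to $D$ with conditional probability at most $(\frac{19}{20})^{l-j+1}\leq e^{-(k-j)/20}$. As $j\leq k-G$,
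\[
\EE[p^{2D}\mid G]\leq\prod_{i\geq G}(1+p^2e^{-i/20}).
\]
This product is $O(1)$ if $G\geq40\log p$, and is always at most $e^{O(\log^2p)}$. Moreover $\PP(G<40\log p)\leq p^{40}\EE e^{-G}=p^{40}e^{-\Omega(m)}$. So $\EE p^{2D}=O(1)$ when $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
By Fourier inversion,
\[
\EE|\ker(U+M)|=p^{-m}\sum_{v,w\in\F_p^m}\EE\,e_p\big(w^T(U+M)v\big).
\]
In $w^TUv$, the sign $u_{ii}$ has coefficient $v_iw_i$, and $u_{ij}$ has coefficient $v_iw_j+w_iv_j$ for $i<j$. A uniform sign $u$ satisfies
\[
|\EE e_p(ux)|=\sqrt{1-s(x)}\leq\phi(x):=1-\tfrac12s(x)=\tfrac34+\tfrac14\operatorname{Re}e_p(2x).
\]
Take absolute values, and keep only the factors with $i=j\leq k$ or $i\leq k<j$. Writing $b,b'\in\F_p^l$ for the last $l$ coordinates of $w,v$, we obtain
\[
\EE|\ker(U+M)|\leq p^{-m}\sum_{b,b'}F(b,b')^k,\qquad F(b,b')=\sum_{x,y\in\F_p}\phi(xy)\prod_{j=1}^l\phi(xb_j+yb_j').
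\]
Bounding $\phi(xy)$ by $1$ gives $F(b,b')\leq p^2\PP(X\cdot b=X\cdot b'=0)$. So the linearly independent pairs, together with the pairs in which exactly one vector is zero, contribute at most $p^{k-l}(N_2+2N_1)$. This is $O(1)$ by Lemma \ref{tuples}, since $k\geq l$.

Every other pair has the form $(b,\lambda b)$ with $\lambda\neq0$. Substitute $x=t-\lambda y$. A quadratic Gauss sum has modulus $\sqrt p$, so for each $t$,
\[
\sum_y\phi\big((t-\lambda y)y\big)\leq\tfrac34p+\tfrac14\sqrt p\leq0.9p.
\]
Hence $F(b,\lambda b)\leq0.9p^2\PP(X\cdot b=0)$. These pairs contribute at most $0.9^kp^{1+k-l}(1+N_1)$, which is $O(0.9^kp^2)=O(1)$.

Finally, a singular matrix has at least $p$ kernel vectors, so the last assertion follows from Markov's inequality.
\end{proof}

\subsection{Schur complements and the proof of Theorem \ref{symmetric}}\label{schur}

\begin{proof}[Proof of Theorem \ref{symmetric}]
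By enlarging $C$ we may assume that $d$ is large. Bertrand's postulate then gives an odd prime $p$ between $\frac12e^{c_0\sqrt{d/2}}$ and $e^{c_0\sqrt{d/2}}$. Let $I_1,I_2,\dots$ be the intervals of Section \ref{argument}, and condition on $M$ and on the signs outside the diagonal blocks. Let $S_t$ be the principal submatrix of $S$ on $I_1\cup\dots\cup I_t$, reduced modulo $p$. We regard the empty matrix $S_0$ as invertible.

If $S$ is singular, then for some $t$ the matrix $S_{t-1}$ is invertible and $S_t$ is not. Fix $t$ and condition on an invertible $S_{t-1}$. Then $S_t$ is singular exactly when the Schur complement of $S_{t-1}$ in $S_t$ is singular. This complement is a fixed matrix plus the symmetric sign matrix on $I_t\times I_t$. By Theorem \ref{kernel}, it is singular with probability $O(1/p)$. Summing over $t$ gives $\PP(S\text{ is singular})=O(n/p)$, as required.
\end{proof}

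\begin{thebibliography}{99}

\bibitem{BVW} J. Bourgain, V. H. Vu and P. M. Wood, \emph{On the singularity probability of discrete random matrices}, J. Funct. Anal. 258 (2010), 559--603.

\bibitem{CJMS22} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{Singularity of random symmetric matrices revisited}, Proc. Amer. Math. Soc. 150 (2022), 3147--3159.

\bibitem{CJMS25} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{The singularity probability of a random symmetric matrix is exponentially small}, J. Amer. Math. Soc. 38 (2025), 179--224.

\bibitem{Fer} A. Ferber, \emph{Singularity of random symmetric matrices -- simple proof}, C. R. Math. Acad. Sci. Paris 359 (2021), 743--747.

\bibitem{Hal} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{Han} Y. Han, \emph{Invertibility for non-Hermitian and symmetric random band matrices with sublinear bandwidth and discrete entries}, arXiv:2507.05417.

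\bibitem{Han26} Y. Han, \emph{The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law}, arXiv:2609.01295.

\bibitem{HKS} Z. Hunter, M. Kwan and L. Sauermann, \emph{Exponential anticoncentration of the permanent}, arXiv:2509.22577.

\bibitem{JJLO} V. Jain, I. Jana, K. Luh and S. O'Rourke, \emph{Circular law for random block band matrices with genuinely sublinear bandwidth}, J. Math. Phys. 62 (2021), 083306.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995), 223--240.

\bibitem{Kes} H. Kesten, \emph{A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions}, Math. Scand. 25 (1969), 133--144.

\bibitem{Kom} J. Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. 2 (1967), 7--21.

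\bibitem{LYY} H. Liang, K. Yu and T. Yu, \emph{Exponential singularity and rank bounds for random symmetric matrices}, arXiv:2610.39424.

\bibitem{NV} H. H. Nguyen and V. Vu, \emph{Random matrices: law of the determinant}, Ann. Probab. 42 (2014), 146--167.

\bibitem{Odl} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{TV} T. Tao and V. Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms 28 (2006), 1--23.

\bibitem{Tik} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. (2) 191 (2020), 593--634.

\end{thebibliography}

\end{document}
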